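# Optimal ordinals in the metric characterization of reflexivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motakis and Schlumprecht proved that a separable Banach space $X$ is reflexive exactly when some Schreier family $\mathcal S_\alpha$ admits no map into $X$ with a lower $d_\infty$-estimate and an upper $d_1$-estimate. We find the least $\alpha$ that works for all reflexive spaces with $\operatorname{Sz}(X)\le\mu$ and $\operatorname{Sz}(X^*)\le\nu$. It is the least $\alpha$ such that $\omega^\alpha>\rho^\gamma$ for all $\rho<\mu$ and $\gamma<\nu$. We also remove the reflexivity assumption from their bi-Lipschitz characterization of bounds on $\max(\operatorname{Sz}(X),\operatorname{Sz}(X^*))$, and from the theorem of Baudier, Kalton and Lancien. It follows that the spaces $(\mathcal S_\alpha,d_1)$ are test spaces for separability of the bidual, which answers a question of Motakis and Schlumprecht.

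## 1. Introduction and statement of the main results

Trees have been used to describe Banach spaces metrically since Bourgain [Bo] showed that the binary trees embed with uniformly bounded distortion precisely into the non-superreflexive spaces. Baudier, Kalton and Lancien [BKL] found the asymptotic counterpart. For separable reflexive $X$, the countably branching trees $T_N$ of height $N$ embed uniformly into $X$ if and only if $\max(\operatorname{Sz}(X),\operatorname{Sz}(X^*))>\omega$, where $\operatorname{Sz}$ is the Szlenk index. Perreau [Pe] extended this to quasi-reflexive spaces. Characterizations in which only certain pairs of points are tested were given by Ostrovskii [Os] for reflexivity, and by Basset, Lancien and Procházka [BLP] for ordinal indices related to dentability.

Our starting point is the work of Motakis and Schlumprecht [MS]. They equip each Schreier family $\mathcal S_\alpha$ with a weighted tree distance $d_1$ and an interlacing distance $d_\infty$. Their main theorem says that a separable space $X$ is reflexive if and only if, for some $\alpha<\omega_1$, there are no $\Phi:\mathcal S_\alpha\to X$ and $c>0$ with

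$$c\,d_\infty(A,B)\le\|\Phi(A)-\Phi(B)\|\le d_1(A,B)\quad\text{for all }A,B.\tag{1.1}$$

Its quantitative form [MS, Theorem C] concerns ordinals $\beta=\omega^{\omega^\xi}$: if $X$ is reflexive, $\operatorname{Sz}(X)\le\omega^\beta$ and $\operatorname{Sz}(X^*)\le\beta$, then $\alpha=\beta^2$ works.

We obtain the exact answer for every pair of bounds. Throughout, $\mu$ and $\nu$ are countable infinite powers of $\omega$, and products and powers of ordinals are taken in the ordinal sense. "Embeds" means "embeds bi-Lipschitzly for $d_1$".

**Theorem A.** *For $1\le\alpha<\omega_1$ the following are equivalent.*

*(a) $\omega^\alpha\le\rho^\gamma$ for some $\rho<\mu$ and $\gamma<\nu$.*

*(b) $\mathcal S_\alpha$ embeds with distortion at most $12$ into some separable reflexive space $X$ with $\operatorname{Sz}(X)\le\mu$ and $\operatorname{Sz}(X^*)\le\nu$.*

*(c) Some reflexive space $X$ with $\operatorname{Sz}(X)\le\mu$ and $\operatorname{Sz}(X^*)\le\nu$ admits a map $\Phi:\mathcal S_\alpha\to X$ satisfying (1.1).*

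Thus $\beta^2$ can be replaced by $\beta$ in [MS, Theorem C], and by no smaller ordinal. For $\mu=\omega^{a+1}$ with $a\ge1$ and $\nu=\omega^{b+1}$, the optimal ordinal is $a\,\omega^{b+1}$.

For bi-Lipschitz embeddings, reflexivity is unnecessary.

**Theorem B.** *Let $X$ be any Banach space with $\operatorname{Sz}(X)\le\mu$ and $\operatorname{Sz}(X^*)\le\nu$. If $\mathcal S_\alpha$ embeds into $X$, then $\omega^\alpha\le\rho^\gamma$ for some $\rho<\mu$ and $\gamma<\omega\nu$. If $\mu=\omega$ or $\nu\ge\omega^\omega$, one can take $\gamma<\nu$.*

By [MS, Theorem B], $\mathcal S_\alpha$ embeds into a separable space as soon as one of the two indices exceeds $\omega^\alpha$. For the dual index, much less suffices.

**Theorem C.** *Let $1\le\alpha<\omega_1$. If $\operatorname{Sz}(X)>\omega^\alpha$ or $\operatorname{Sz}(X^*)>\omega\alpha$, then $\mathcal S_\alpha$ embeds into $X$. When $\operatorname{Sz}(X)\le\omega$, the condition $\operatorname{Sz}(X^*)>\omega\alpha$ is also necessary.*

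The next two corollaries extend [MS, Corollary 1.2] and the theorems of [BKL] and [Pe] to all Banach spaces.

**Corollary 1.1.** *Let $\mu=\omega^\alpha$, where $\alpha=1$ or $\alpha=\omega^\alpha$. A Banach space $X$ satisfies $\max(\operatorname{Sz}(X),\operatorname{Sz}(X^*))\le\mu$ if and only if $\mathcal S_\alpha$ does not embed into $X$. For every other $\mu$, no Schreier family gives such an equivalence, even among separable reflexive spaces.*

**Corollary 1.2.** *The trees $T_N$ embed uniformly into a Banach space $X$ if and only if $\max(\operatorname{Sz}(X),\operatorname{Sz}(X^*))>\omega$. Hence the condition $\max(\operatorname{Sz}(X),\operatorname{Sz}(X^*))\le\omega$ passes to every Banach space that coarse Lipschitz embeds into $X$.*

Let $(q_n)$ list every positive rational infinitely often. Let $\mathcal T$ be the tree of all finite subsets of $\mathbb N$, in which the edge ending at $D$ has weight $q_{\max D}$. Part (b) below solves [MS, Problem 12.5(c)].

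**Corollary 1.3.** *(a) A Banach space $X$ is nonreflexive if and only if some map $\Phi:\mathcal T\to X$ satisfies (1.1).*

*(b) For separable $X$ the following are equivalent: $X^{**}$ is nonseparable; $\mathcal T$ embeds into $X$; every $\mathcal S_\alpha$, $\alpha<\omega_1$, embeds into $X$.*

As in [BKL] and [Pe], we take iterated limits along branches. Each rescaled piece of an embedded tree then has a barycenter in $X^{**}$. We compare two branches whose pieces have equal lengths, so that nearby barycenters cancel even when they lie outside $X$. This forces the barycenters of complicated pieces to lie deep inside $B_{X^{**}}$, and $\operatorname{Sz}(X^*)$ limits the available depth. That argument occupies Sections 4 and 6. The embeddings are constructed in Section 5.

## 2. Schreier families, iterated limits and barycenters

### 2.1. Weighted trees

All Banach spaces are real. For finite $A,B\subset\mathbb N$ we write $A<B$ if $\max A<\min B$, and $A\preceq B$ if $A$ is an initial segment of $B$. Put $[A]=\{D:\emptyset\ne D\preceq A\}$.

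A *weighted tree* is a family of finite sets closed under initial segments, with a positive weight $\zeta(D)$ on each nonempty member $D$. We call these members *edges* and regard $\zeta$ as a measure on them. Set

$$d_1(A,B)=\zeta([A]\triangle[B]),\qquad d_\infty(A,B)=g(A,B)+g(B,A),$$

where $g(A,B)$ is the maximum of $\zeta\{D\in[A]:\max D\in I\}$ over intervals $I\subset\mathbb N$ disjoint from $B$. A pair $(D\cup A,D\cup B)$ with $A,B\neq\emptyset$ and $D<A<B$ is called *unlinked*. On unlinked pairs $d_\infty=d_1$.

### 2.2. The Schreier families

We use the families and weights of [MS]. By [MS, Section 3 and Lemma 11.9] they have the following description. For each $\alpha\ge1$ there are ordinals $\alpha[n]<\alpha$ with $\alpha[n]+1\to\alpha$. One defines families of finite sets, each set carrying a probability measure, by recursion:

- $\mathcal M_0$ consists of the singletons.
- $\mathcal M_{\beta,\ell}$ consists of the unions of $\ell$ members $A_1<\dots<A_\ell$ of $\mathcal M_\beta$, with the average of their measures.
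- The members of $\mathcal M_\alpha$ with minimum $n$ are the members of $\mathcal M_{\alpha[n],n}$ with minimum $n$, with the same measures.

Every infinite set has exactly one initial segment in $\mathcal M_{\beta,\ell}$. Let $\mathcal S_{\beta,\ell}$ be the tree of initial segments of members of $\mathcal M_{\beta,\ell}$. The weight $\zeta(D)$ is the mass of $\max D$ in any maximal extension of $D$; it does not depend on the extension. Then $\mathcal S_\beta=\mathcal S_{\beta,1}$, and $\mathcal S_{0,N}$ is a rescaled $T_N$. The family $\mathcal S_\beta$ is hereditary and compact, with Cantor–Bendixson index $\operatorname{CB}(\mathcal S_\beta)=\omega^\beta+1$.

### 2.3. Iterated limits

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ containing $\{k!+1:k\in\mathbb N\}$. Given $\alpha\ge1$, let $J_n$ be the interval in $\mathcal M_{\alpha[n]}$ with minimum $n$. For bounded functions $F$ define

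$$\begin{aligned}
\mathbb E_0F&=\lim_{n\to\mathcal U}F(\{n\}),\\
\mathbb E_{\beta,\ell}F&=\mathbb E_\beta^{A_1}\cdots\mathbb E_\beta^{A_\ell}F(A_1\cup\dots\cup A_\ell),\\
\mathbb E_\alpha F&=\lim_{n\to\mathcal U}\mathbb E^A_{\alpha[n],n-1}F(J_n\cup A).
\end{aligned}$$

Superscripts indicate the variable. Each operation is the limit along an ultrafilter on the corresponding maximal sets, and $\min A\to\infty$ along it. "Almost surely" means "on a set in the ultrafilter". These limits commute with finite maxima, and a function with finitely many values is almost surely constant. Limits of vectors are taken in the weak$^*$ topology of $X^{**}$.

### 2.4. Copies and barycenters

Fix $X$ and $0<c\le1$. Consider a map $\Psi$ into $X$, defined on $\emptyset$ and on all members of $\mathcal S_{\beta,\ell}$ with sufficiently large minimum. Suppose that $\Psi(\emptyset)=0$ and that $\Psi$ is $1$-Lipschitz for $d_1$. We call $\Psi$ a *full copy* of $\mathcal S_{\beta,\ell}$ if $\|\Psi(A)-\Psi(B)\|\ge c\,d_1(A,B)$ for all pairs, and a *weak copy* if this holds for unlinked pairs. Here and in Section 4, "copy" has either meaning, fixed throughout.

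There are two ways to obtain smaller copies. Let $\Psi$ be a copy of $\mathcal S_{\beta,\ell m}$, and let $D$ in its domain be a union of fewer than $m$ successive members of $\mathcal M_{\beta,\ell}$. Then $\Psi_D(A)=m(\Psi(D\cup A)-\Psi(D))$ is a copy of $\mathcal S_{\beta,\ell}$, and

$$\Psi(A_1\cup\dots\cup A_m)=\frac1m\sum_{i=1}^m\Psi_{A_1\cup\dots\cup A_{i-1}}(A_i).\tag{2.1}$$

If $\Psi$ is a copy of $\mathcal S_\alpha$, $\alpha\ge1$, and $n$ is large, then $\Psi^{(n)}(A)=\frac n{n-1}(\Psi(J_n\cup A)-\Psi(J_n))$ is a copy of $\mathcal S_{\alpha[n],n-1}$, and

$$\|\Psi^{(n)}(A)-\Psi(J_n\cup A)\|\le2/n.\tag{2.2}$$

The *barycenter* of a copy of $\mathcal S_{\beta,\ell}$ is $b(\Psi)=\mathbb E_{\beta,\ell}\Psi\in B_{X^{**}}$. Let $V(\omega^\beta\ell)$ be the weak$^*$-closed convex hull of all these barycenters. It is empty exactly when there is no copy.

**Lemma 2.1.** *We have $V(\omega^\beta\ell m)\subset V(\omega^\beta\ell)$, and $V(\omega^\alpha)\subset V(\omega^\beta\ell)$ whenever $\beta<\alpha$.*

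*Proof.* By (2.1),

$$b(\Psi)=\frac1m\sum_{i=1}^m\mathbb E\,b(\Psi_{A_1\cup\dots\cup A_{i-1}}),\tag{2.3}$$

which gives the first inclusion. We prove the second by induction on $\alpha$. For $\mathcal U$-almost every $n$, we have $\alpha[n]\ge\beta$ and $\ell$ divides $n-1$. The first inclusion and the induction hypothesis then give $b(\Psi^{(n)})\in V(\omega^\beta\ell)$. By (2.2), these barycenters converge along $\mathcal U$ to $b(\Psi)$. ∎

## 3. The Szlenk index

For a weak$^*$-compact set $K\subset E^*$, let $s_\varepsilon K$ be what remains after removing all relatively weak$^*$-open sets of diameter at most $\varepsilon$. Iterate, taking intersections at limits. The least $\gamma$ with $s_\varepsilon^\gamma B_{E^*}=\emptyset$ is $\operatorname{Sz}(E,\varepsilon)$; it is a successor when it exists, and is $\infty$ otherwise. Put $\operatorname{Sz}(E)=\sup_\varepsilon\operatorname{Sz}(E,\varepsilon)$. We use the following known facts.

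**(S1)** If $\operatorname{Sz}(E)\ne\infty$, it is a power of $\omega$. It does not increase on passing to subspaces or quotients. For separable $E$, it is countable if and only if $E^*$ is separable. See [La].

**(S2)** For separable $E$, the derivation $K\mapsto\overline{\operatorname{conv}}^{\,*}s_\varepsilon K$ leads to the same index $\operatorname{Sz}(E)$ [LPR].

**(S3)** Suppose $E^*$ is separable. Then $\operatorname{Sz}(E)>\omega^a$ if and only if there are $\theta>0$ and vectors $x_D\in B_E$, indexed by the edges of $\mathcal S_a$, with two properties. The sequence $(x_{D\cup\{n\}})_n$ is weakly null for each nonmaximal $D\in\mathcal S_a$, and every convex combination of $(x_D)_{D\in[A]}$ has norm at least $\theta$. See [AJO] and [MS, Theorem 5.3].

**(S4)** If $K$ is countable and compact with $\operatorname{CB}(K)<\mu$, then $\operatorname{Sz}(C(K))\le\mu$. This is Samuel's computation; see [La].

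**(S5)** Suppose $E^*$ is separable and $V\subset E^*$ is nonempty, convex and weak$^*$-compact. For a dense set of $\phi\in E$, the diameter of $\{v\in V:\phi(v)\ge s\}$ tends to $0$ as $s\uparrow\max_V\phi$ [Ph].

The next lemma is a variant of the constructions in [BKL, Section 2] and [MS, Section 5].

**Lemma 3.1.** *Let $R$ be a countable rooted tree in which every node has finitely many predecessors. Let $L_t\subset B_{E^*}$, $t\in R$, be nonempty weak$^*$-compact sets with $L_s\subset s_\varepsilon L_t$ whenever $s$ is the parent of $t$. Given $0<\eta\le\varepsilon/30$, there are $e_t\in B_E$ and $f_t\in B_{E^*}$, for $t$ other than the root, such that*

$$f_s(e_t)\ge\varepsilon/6\ \text{ if }t\preceq s,\qquad|f_s(e_t)|\le\eta\ \text{ otherwise.}$$

*If $E=X^*$, the $f_t$ can be taken in $B_X$.*

*Proof.* Label the nodes $0,1,2,\dots$, with parents before children. Choose $g_0\in L_0$ and put $f_0=0$.

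At step $j$, let $i$ be the parent of $j$ and let $F=\operatorname{span}\{g_k,f_k:k<j\}$. Some net in $L_j$ converges weak$^*$ to $g_i$ and stays at distance greater than $\varepsilon/2$ from it. Its distance to $F$ is eventually greater than $\varepsilon/5$. Otherwise a subnet would be asymptotically within $\varepsilon/5$ of one point $y\in F$. Then $\|g_i-y\|\le\varepsilon/5$, and we would get $\varepsilon/2\le2\varepsilon/5$.

We can therefore choose $g_j\in L_j$ with $\operatorname{dist}(g_j,F)>\varepsilon/5$ and $|(g_j-g_i)(e_k)|<2^{-j-1}\eta$ for $1\le k<j$. Choose $e_j\in B_E$ annihilated by $F$ with $g_j(e_j)>\varepsilon/5$. Put $f_j=g_j$. If $E=X^*$, use Goldstine's theorem instead to choose $f_j\in B_X$ within $\eta/2$ of $g_j$ on $e_1,\dots,e_j$.

For $k>j$ we have $f_j(e_k)=0$. For $k\le j$, let $i$ be the last node on the path to $j$ with $i\le k$. Then $|f_j(e_k)-g_i(e_k)|\le\eta$. We have $i=k$ exactly when $k\preceq j$, and otherwise $g_i(e_k)=0$. ∎

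## 4. Estimating averages along two branches

This section plays the role that Theorem 6.1 plays in [MS]. Let $Z=X\oplus_1X$, let $W\subset Z^*$ be nonempty and weak$^*$-compact with diameter at most $2$, and fix $\varepsilon>0$. For ordinals $r$ put

$$W_r=s_\varepsilon^rW,\qquad N_r(x)=\max_{f\in W_r}f(x)\quad(x\in Z),$$

with $\max\emptyset=-\infty$. Each $N_r$ is Lipschitz or identically $-\infty$. These functions decrease with $r$, and by compactness $N_\lambda=\inf_{r<\lambda}N_r$ at limit ordinals.

Let $z$ be a function into $2B_Z$, and let $\mathbb E$ be an ultrafilter limit on its domain. We say that $z$ is *$(\tau,a)$-controlled* if

$$\mathbb E\,N_r(x+tz)\le ta+\max\{N_r(x),\,N_{r+\tau}(x)+4t\}$$

for all ordinals $r$, all $x\in Z$ and all $t>0$.

**Lemma 4.1.** *(i) If $\mathbb Ef(z)\le a$ for all $f\in W$, then $z$ is $(1,a+2\varepsilon)$-controlled.*

*(ii) Let $\mathbb E=\mathbb E^1\cdots\mathbb E^m$ be an iterated limit, and let $z_i$ depend on the first $i$ variables. Suppose that, for almost every value of the first $i-1$ variables, $z_i$ is $(\tau,a_i)$-controlled in the $i$-th. Then*

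$$\mathbb E\,N_r\Big(x+\frac tm\sum_{i=1}^mz_i\Big)\le\frac tm\sum_{i=1}^ma_i+\max_{0\le k\le m}\Big(N_{r+\tau k}(x)+\frac{4tk}m\Big).$$

*Proof.* (i) We may assume $W_r\ne\emptyset$. Choose $f_u\in W_r$ attaining $N_r(x+tz(u))$, and let $f\in W_r$ be their weak$^*$ limit. Then

$$\mathbb E\,N_r(x+tz)\le f(x)+ta+2t\,\mathbb E\|f_u-f\|.$$

If $\mathbb E\|f_u-f\|\le\varepsilon$, this is at most $N_r(x)+t(a+2\varepsilon)$. Otherwise $f\in W_{r+1}$, and it is at most $N_{r+1}(x)+ta+4t$.

(ii) Apply the definition to $z_m,z_{m-1},\dots,z_1$ in turn, using that ultrafilter limits commute with finite maxima. ∎

Fix $\beta$. For $\alpha\ge\beta$ we define an ultrafilter limit $\mathbb F_\alpha$ on pairs $(A,B)\in\mathcal M_\alpha^2$. Put $\mathbb F_\beta=\mathbb E_\beta^A\mathbb E_\beta^B$. For $\alpha>\beta$ put

$$\mathbb F_\alpha G=\lim_{n\to\mathcal U}\mathbb F_{\alpha[n]}^{(A_1,B_1)}\cdots\mathbb F_{\alpha[n]}^{(A_{n-1},B_{n-1})}G\Big(J_n\cup\bigcup_iA_i,\ J_n\cup\bigcup_iB_i\Big).$$

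Both branches use the same $n$, which keeps the lengths of their pieces equal. By induction both marginals of $\mathbb F_\alpha$ are $\mathbb E_\alpha$, and

$$\mathbb F_\alpha\,d_1(A,B)=2.\tag{4.1}$$

Indeed, for $\alpha=\beta$ we have $A<B$ almost surely. In the inductive step $A_1\ne B_1$ almost surely, so the common initial segment has weight at most $2/n$.

**Proposition 4.2.** *Suppose that $\langle(v,v'),f\rangle\le a$ for all $v,v'\in V(\omega^\beta)$ and $f\in W$. For any copies $\Psi,\Psi'$ of $\mathcal S_{\beta+\xi}$, the function $z=(\Psi(A),\Psi'(B))$ is $(\omega^\xi,a+2\varepsilon)$-controlled under $\mathbb F_{\beta+\xi}$.*

*Proof.* We use induction on $\xi$. The case $\xi=0$ is Lemma 4.1(i). Let $\alpha=\beta+\xi>\beta$. For large $n$ write $\alpha[n]=\beta+\xi_n$, so that $\xi_n<\xi$ and $\xi_n+1\to\xi$. By (2.2), (2.1), the induction hypothesis and Lemma 4.1(ii),

$$\mathbb F_\alpha N_r(x+tz)\le t(a+2\varepsilon)+\lim_{n\to\mathcal U}\Big(N_{r+\omega^{\xi_n}k_n}(x)+\frac{4tk_n}{n-1}\Big)$$

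for suitable $0\le k_n\le n-1$. If $k_n/(n-1)\to0$ along $\mathcal U$, the limit is at most $N_r(x)$. Otherwise $k_n\to\infty$, so $\omega^{\xi_n}k_n\to\omega^\xi$, and the limit is at most $N_{r+\omega^\xi}(x)+4t$. ∎

## 5. Embeddings of $(\mathcal S_\alpha,d_1)$

All our embeddings have the form $\Phi(A)=\sum_{D\in[A]}\zeta(D)x_D$ with $x_D\in B_X$, and so are $1$-Lipschitz. Suppose that $I\subset[A]\setminus[B]$ and $f\in B_{X^*}$ satisfy

$$\zeta(I)\ge\frac{d_1(A,B)}{12},\qquad f(x_D)\ge\theta\ \text{ on }I,\qquad|f(x_D)|\le\eta\ \text{ on }([A]\triangle[B])\setminus I.\tag{5.1}$$

Then $\|\Phi(A)-\Phi(B)\|\ge(\theta/12-\eta)\,d_1(A,B)$.

**Proposition 5.1.** *If a weighted tree satisfies the hypothesis of Lemma 3.1 with $E=X$ or $E=X^*$, then it embeds into $X$.*

*Proof.* Apply the lemma with $\eta=\varepsilon/144$. Label two distinct vertices so that $I=[A]\setminus[B]$ has weight at least $d_1(A,B)/2$. If $E=X$, take $x_D=e_D$ and $f=f_A$. If $E=X^*$, take $x_D=f_D$ and $f=e_{D_0}$, where $D_0$ is the first edge of $I$. In both cases (5.1) holds with $\theta=\varepsilon/6$. ∎

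### 5.1. Cells

To do better we subdivide $\mathcal S_\alpha$, $\alpha\ge1$, at all scales. Consider a set of edges

$$t=\{D\cup A:\ A\in\mathcal S_{\beta,\ell},\ \min A=n\}\subset\mathcal S_\alpha,\qquad D<\{n\},$$

whose weights are a constant multiple of those of $\mathcal S_{\beta,\ell}$. We say that $t$ has *type* $(\beta,\ell)$. Its *first edge* $D\cup\{n\}$ precedes all its other edges. If $\ell=1$ and $\beta>0$, then $t$ also has type $(\beta[n],n)$. We repeat this replacement until either $\ell\ge2$, or the type is $(0,1)$ and $t$ is a single edge. The *rank* of $t$ is then $\omega\beta+(\ell-1)$.

If $\ell\ge2$, put $\ell'=\lfloor\ell/2\rfloor$ and partition $t$ into children as follows.

- The *lower child* has type $(\beta,\ell')$ and the same $D$ and $n$.
- The *upper children* have type $(\beta,\ell-\ell')$. Their first edges are the sets $D\cup A\cup\{n'\}$ with $A\in\mathcal M_{\beta,\ell'}$, $\min A=n$ and $n'>\max A$.

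The *top cells* are the sets $\{A\in\mathcal S_\alpha:\min A=n\}$. The *cells* are the top cells and all their descendants. Ranks are less than $\omega\alpha$ and decrease strictly from parent to child. In particular every single edge is a cell.

**Lemma 5.2.** *Any two distinct members of $\mathcal S_\alpha$ can be labelled $A,B$ so that some cell $t$ satisfies $t\cap[B]=\emptyset$ and $\zeta(t\cap[A])\ge d_1(A,B)/12$.*

*Proof.* Label them so that $J=[A]\setminus[B]$ has weight at least $d_1(A,B)/2$, and extend $A$ to $L\in\mathcal M_\alpha$. The nonempty traces of cells on the chain $[L]$ are intervals, and $[L]$ is one of them. Every trace other than a single edge splits into two traces, each with at least a third of its weight.

We find a trace inside $J$ of weight at least $\zeta(J)/6$. This is clear if $J$ is a single edge. Otherwise, splitting the smallest trace containing $J$ divides $J$ into two parts. Let $J'$ be the heavier one. Start with the half containing $J'$, and pass repeatedly to the half adjacent to the original splitting point until the trace lies in $J'$. The resulting trace equals $J'$ or has a parent containing $J'$. Its weight is therefore at least $\zeta(J')/3$.

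The corresponding cell has its first edge in $J$, so it misses $[B]$. ∎

**Theorem 5.3.** *If $\operatorname{Sz}(X)>\omega^\alpha$ or $\operatorname{Sz}(X^*)>\omega\alpha$, then $\mathcal S_\alpha$ embeds into $X$.*

*Proof.* In the first case choose $\varepsilon$ with $s_\varepsilon^{\omega^\alpha}B_{X^*}\ne\emptyset$. The recursion in Section 2.2 shows that the rank function $r$ of the well-founded tree $\mathcal S_\alpha$ has $r(\emptyset)\le\omega^\alpha$. Apply Proposition 5.1 with $L_A=s_\varepsilon^{r(A)}B_{X^*}$.

In the second case choose $\varepsilon$ with $s_\varepsilon^{\omega\alpha}B_{X^{**}}\ne\emptyset$. Order the cells by reverse inclusion and add a root of rank $\omega\alpha$. Apply Lemma 3.1 with $E=X^*$, $L_t=s_\varepsilon^{\operatorname{rank}t}B_{X^{**}}$ and $\eta=\varepsilon/144$. Put $x_D=f_{\{D\}}\in B_X$. For the cell $t$ of Lemma 5.2, (5.1) holds with $I=t\cap[A]$, $f=e_t$ and $\theta=\varepsilon/6$. ∎

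### 5.2. Reflexive spaces with prescribed bounds

**Lemma 5.4.** *Let $\mathcal F,\mathcal G$ be compact hereditary families of finite subsets of $\mathbb N$ containing the singletons. Suppose that $\operatorname{CB}(\mathcal F)<\mu$, $\operatorname{CB}(\mathcal G)<\nu$, and $|F\cap G|\le1$ for all $F\in\mathcal F$ and $G\in\mathcal G$. Then $c_{00}$ has a reflexive completion $X$, with the unit vectors as a basis, such that*

$$\operatorname{Sz}(X)\le\mu,\qquad\operatorname{Sz}(X^*)\le\nu,\qquad\|1_G\|_X\le1,\qquad\|1_F\|_{X^*}\le1\quad(G\in\mathcal G,\ F\in\mathcal F).$$

*Proof.* On $c_{00}$ let $\|u\|_{\mathcal F}=\max_{F\in\mathcal F}\sum_{i\in F}|u_i|$, with dual norm $\|\cdot\|^*_{\mathcal F}$, and likewise for $\mathcal G$. The completion $X_{\mathcal F}$ embeds isomorphically into $C(\mathcal F)$ by $u\mapsto(\sum_{i\in F}u_i)_F$. Hence its bounded coordinatewise null sequences are weakly null, and $\operatorname{Sz}(X_{\mathcal F})\le\mu$ by (S4).

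Let $X$ be the completion under the Calderón product norm

$$\|x\|=\inf\big\{(\|u\|_{\mathcal F}\|w\|^*_{\mathcal G})^{1/2}:\ u,w\ge0,\ x^2\le uw\big\}.$$

By Lozanovskii's duality theorem [Lo], applied in finite dimensions, the dual norm on $c_{00}$ is given by the same formula with $\mathcal F$ and $\mathcal G$ exchanged. Taking $u=w=1_G$ gives $\|1_G\|\le1$. Symmetrically $\|1_F\|_{X^*}\le1$.

For $x\in c_{00}$ with $\|x\|<1$, choose admissible $u(x),w(x)$ of norm at most $1$, supported in $\operatorname{supp}x$. For a convex combination of such vectors, the Cauchy–Schwarz inequality gives $(\sum a_ix_i)^2\le(\sum a_iu(x_i))(\sum a_iw(x_i))$. Hence

$$\Big\|\sum a_ix_i\Big\|^2\le\Big\|\sum a_iu(x_i)\Big\|_{\mathcal F}.\tag{5.2}$$

So every bounded block sequence in $X$ has arbitrarily small convex combinations, and the basis is shrinking. By symmetry the dual basis is shrinking too, and $X$ is reflexive.

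Suppose $\operatorname{Sz}(X)>\mu$ and take a family $(x_D)$ as in (S3). After a perturbation and a decrease of $\theta$, we may assume that $x_D\in c_{00}$, that $\|x_D\|<1$, and that $\min\operatorname{supp}x_{D\cup\{n\}}\to\infty$ for each nonmaximal $D$. By (5.2), the family $(u(x_D))$ satisfies (S3) in $X_{\mathcal F}$ with constant $\theta^2$. This contradicts $\operatorname{Sz}(X_{\mathcal F})\le\mu$. The bound for $X^*$ follows by symmetry. ∎

**Theorem 5.5.** *In Theorem A, (a) implies (b).*

*Proof.* Since $2^{\omega\xi+k}=\omega^\xi2^k$, there is $\kappa\ge1$ with $\rho\le2^\kappa<\mu$. Then $2^{\omega\alpha}=\omega^\alpha\le2^{\kappa\gamma}$, so $\omega\alpha\le\kappa\gamma$. Write the rank of each cell as $\kappa\delta+j$ with $\delta<\gamma$ and $j<\kappa$, and call $\delta$ its *level*. *Mark* the top cells, the single edges, and the cells whose level is smaller than that of their parent. We apply Lemma 5.4 to two families on the countable set of marked cells.

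We first make a general observation. Consider a countable partial order in which the predecessors of each element form a finite chain, and which admits a strictly decreasing function into an ordinal $\tau$. All its chains are finite, so they form a compact hereditary family $\mathcal H$. Assign to each chain the least value of the function on it, and assign $\tau$ to $\emptyset$. This quantity is strictly smaller on a punctured neighborhood of each chain. Hence $\operatorname{CB}(\mathcal H)\le\tau+1$.

Let $\mathcal G$ consist of the chains of marked cells under reverse inclusion. Assign $0$ to single edges and $1+\delta$ to the other marked cells of level $\delta$. This function is strictly decreasing, so $\operatorname{CB}(\mathcal G)\le1+\gamma+1<\nu$.

For a cell $t$ that is not a single edge, let $Q(t)$ be the set of maximal marked cells properly contained in $t$. It partitions $t$. Write $s\lhd s'$ if $s,s'\in Q(u)$ for some marked $u$ and the first edge of $s$ strictly precedes that of $s'$. The sets $Q(u)$ for distinct marked $u$ are disjoint, so $\lhd$ is a partial order in which predecessors form finite chains. Let $\mathcal F$ consist of its chains.

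We claim that if $t$ has rank $\kappa\delta+j$, then $Q(t)$ admits a strictly $\lhd$-decreasing function into $2^{j+1}$. Use induction on $j$. A marked child $t'$ of $t$ contributes only itself to $Q(t)$. An unmarked child contributes $Q(t')$ and has rank $\kappa\delta+j'$ with $j'<j$. Each contribution thus admits such a function into $2^j$. On the lower child, replace each value $r$ by $2^j+r$. If $s\lhd s'$ lie in different children, then $s$ lies in the lower child and $s'$ in an upper one. This proves the claim, and so $\operatorname{CB}(\mathcal F)\le2^\kappa+1<\mu$.

The cells in a member of $\mathcal F$ are disjoint, and those in a member of $\mathcal G$ are nested. Thus $|F\cap G|\le1$, and Lemma 5.4 provides $X$. Put $x_D=1_{G(D)}$, where $G(D)\in\mathcal G$ is the set of marked cells containing $D$.

Given $A,B,t$ as in Lemma 5.2, let $F=\{t\}$ if $t$ is marked. Otherwise let $F$ consist of the members of $Q(t)$ that meet $[A]$. In that case $Q(t)\subset Q(u)$ for the nearest marked ancestor $u$ of $t$, so again $F\in\mathcal F$. We have $1_F(x_D)=1$ for $D\in t\cap[A]$ and $1_F(x_D)=0$ for $D\notin t$. So (5.1) holds with $\theta=1$ and $\eta=0$. ∎

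## 6. Slices of the sets of barycenters

Let $X$ be separable, with $\operatorname{Sz}(X)\le\mu$ and $\operatorname{Sz}(X^*)\le\nu$. Fix the constant $c$ in the definition of copies and put $\varepsilon=c/11$.

If $\operatorname{Sz}(X,\varepsilon)$ is finite, let $\rho$ be an integer with $\rho\ge\operatorname{Sz}(X,\varepsilon)/\varepsilon$. Otherwise let $\rho_0<\mu$ be the largest power of $\omega$ not exceeding $\operatorname{Sz}(X,\varepsilon)$, and put $\rho=\rho_0^2$. Then $\rho$ is a power of $\omega$ with $\rho\ge\operatorname{Sz}(X,\varepsilon)$.

Every $\rho^\gamma$ has the form $\omega^\beta\ell$. By Lemma 2.1, the sets $V_\gamma=V(\rho^\gamma)$ decrease with $\gamma$. We treat three cases.

- **(I)** $X$ is reflexive and copies are weak.
- **(II)** Copies are full and $\rho$ is finite.
- **(III)** Copies are full and $\rho$ is infinite.

In cases (I) and (II), call a set *small* if finitely many sets of diameter at most $3\varepsilon$ cover it. In case (III), call it *small* if its own diameter is at most $3\varepsilon$.

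**Lemma 6.1.** *Let $p$ be a weak$^*$-continuous affine function on $X^{**}$. If $p\ge0$ on $V_\gamma$ and $\{v\in V_\gamma:p(v)<1\}$ is small, then $p\ge\varepsilon$ on $V_{\gamma+1}$.*

*Proof.* Write $\rho^\gamma=\omega^\beta\ell$, and $2p=e-\psi$ with $e\in\mathbb R$ and $\psi\in X^*$. Let $\Psi$ be one of the copies defining $V_{\gamma+1}$, and let $b=b(\Psi)\in V_\gamma$. It suffices to prove

$$2c\le18\varepsilon+4p(b).\tag{6.1}$$

Put $z=(\Psi(A),\Psi(B))$. Each set $W$ used below is the image of a closed subset of $B_{X^*}$ under an isometric weak$^*$ homeomorphism. Hence $W_r=\emptyset$ for $r\ge\operatorname{Sz}(X,\varepsilon)$. We first record two estimates.

If $\rho=\omega^\xi$, then $\ell=1$, and we let $\mathbb F=\mathbb F_{\beta+\xi}$. For $a$ as in Proposition 4.2 we get

$$\mathbb F\,N_0(z)\le a+2\varepsilon.\tag{6.2}$$

If $\rho=m$ is finite, write $A=\bigcup_{i\le m}A_i$ and $B=\bigcup_{i\le m}B_i$, and let

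$$\mathbb F=\mathbb E_{\beta,\ell}^{A_1}\mathbb E_{\beta,\ell}^{B_1}\cdots\mathbb E_{\beta,\ell}^{A_m}\mathbb E_{\beta,\ell}^{B_m}.$$

Let $v_i,v_i'\in V_\gamma$ be the barycenters of $\Psi_{A_1\cup\dots\cup A_{i-1}}$ and $\Psi_{B_1\cup\dots\cup B_{i-1}}$. Suppose that $\sup_{f\in W}\langle(v_i,v_i'),f\rangle\le a_i$ almost surely. Then (2.1), Lemma 4.1 and the choice of $m$ give

$$\mathbb F\,N_0(z)\le\frac1m\sum_{i=1}^ma_i+6\varepsilon.\tag{6.3}$$

For either kind of $\rho$ we have $\mathbb F\Psi(A)=\mathbb F\Psi(B)=b$ and $\mathbb Fd_1(A,B)=2$.

*Case (I).* Since $X^{**}=X$, there is a finite-dimensional $Y\subset X$ with $\operatorname{dist}(v,Y)\le3\varepsilon+2p(v)$ on $V_\gamma$. Take $W=\{(x^*+\psi,0):x^*\in B_{Y^\perp}\}$, so that $N_0(x,x')=\operatorname{dist}(x,Y)+\psi(x)$. Estimates (6.2) and (6.3) apply with $a=a_i=3\varepsilon+e$. They give

$$\mathbb E\operatorname{dist}(\Psi(A),Y)\le9\varepsilon+2p(b).$$

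Nearest points to $\Psi(A)$ in $Y$ are bounded, so they converge in norm along the ultrafilter to some $y$. Under $\mathbb E^A\mathbb E^B$ we have $A<B$ almost surely. Therefore

$$2c\le\mathbb E^A\mathbb E^B\|\Psi(A)-\Psi(B)\|\le2\,\mathbb E\|\Psi(A)-y\|\le18\varepsilon+4p(b).$$

*Case (II).* Take $W=\{(x^*,-x^*):x^*\in B_{X^*}\}$. Put $p_i=\mathbb Fp(v_i)\ge0$. By (2.3), the average of the $p_i$ is $p(b)$. If $p_i<1$, then $v_i$ lies almost surely in one fixed set of diameter at most $3\varepsilon$. The vector $v_i'$ lies almost surely in the same set, because the two marginals of $\mathbb F$ agree. So for every $i$ we have $\|v_i-v_i'\|\le3\varepsilon+2p_i$ almost surely. By (6.3),

$$2c\le\mathbb F\|\Psi(A)-\Psi(B)\|\le9\varepsilon+2p(b).$$

*Case (III).* For $v,v'\in V_\gamma$ we have $\|v-v'\|\le3\varepsilon+2p(v)+2p(v')$. Take $W=\{(x^*+\psi,-x^*+\psi):x^*\in B_{X^*}\}$, so that $N_0(x,x')=\|x-x'\|+\psi(x+x')$. Then (6.2) applies with $a=3\varepsilon+2e$, and

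$$2c\le\mathbb F\|\Psi(A)-\Psi(B)\|\le5\varepsilon+4p(b).$$

Thus (6.1) holds in each case. ∎

Taking $p=0$ shows that $V_{\gamma+1}=\emptyset$ whenever $V_\gamma$ is small. Next, suppose that $\phi\in X^*$ satisfies $\phi\le h$ on $V_\gamma$, and that $\{v\in V_\gamma:\phi(v)>s\}$ is small for some $s<h$. Applying the lemma to $p=(h-\phi)/(h-s)$ and iterating gives

$$\phi\le s+(1-\varepsilon)^j(h-s)\quad\text{on }V_{\gamma+j}\qquad(j<\omega).\tag{6.4}$$

The way we pass from this geometric decay to an index estimate is modelled on [LPR, Section 4], which builds on work of Raja.

**Theorem 6.2.** *In cases (I) and (II), $V_\gamma=\emptyset$ for some $\gamma<\nu$. In case (III), $V_\gamma=\emptyset$ for some $\gamma<\omega\nu$.*

*Proof.* Put $K_0=B_{X^{**}}$ and $K_{\delta+1}=\overline{\operatorname{conv}}^{\,*}s_\varepsilon K_\delta$, with intersections at limits. By (S1), $X^*$ and $X^{**}$ are separable. By (S2) and compactness, $K_\delta=\emptyset$ for some $\delta<\nu$. Compactness also gives the following.

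$(*)$ A weak$^*$-closed subset of $K_\delta$ that misses $K_{\delta+1}$ is covered by finitely many weak$^*$-closed sets of diameter at most $\varepsilon$.

*Cases (I) and (II).* Let $0\le\eta<\eta'\le\varepsilon$, and suppose that $V_\gamma\subset K_\delta+\eta B_{X^{**}}$. We claim that

$$V_{\gamma+j}\subset K_{\delta+1}+\eta'B_{X^{**}}\quad\text{for some finite }j.\tag{6.5}$$

If $K_{\delta+1}=\emptyset$, then $V_\gamma$ is small by $(*)$, so $V_{\gamma+1}=\emptyset$. Otherwise let $\|\phi\|=1$ and put $s=\max_{K_{\delta+1}}\phi+(\eta+\eta')/2$. Then

$$\{v\in V_\gamma:\phi(v)>s\}\subset\{v\in K_\delta:\phi(v)\ge s-\eta\}+\eta B_{X^{**}},$$

and the right side is small by $(*)$. Apply (6.4) with $h=s+2$, choosing $j$ so that $2(1-\varepsilon)^j\le(\eta'-\eta)/2$. This $j$ does not depend on $\phi$, so the Hahn–Banach theorem gives (6.5).

Now suppose $V_\lambda\subset K_\lambda$. Repeated use of (6.5) shows that for every $n<\omega$ and $\eta>0$ there is a finite $j$ with $V_{\lambda+j}\subset K_{\lambda+n}+\eta B_{X^{**}}$. Hence $V_{\lambda+\omega}\subset K_{\lambda+\omega}$. By induction, $V_\lambda\subset K_\lambda$ whenever $\lambda$ is zero or a limit. Choose such a $\lambda<\nu$ and a finite $n$ with $K_{\lambda+n}=\emptyset$. Then $V_{\lambda+j}=\emptyset$ for some finite $j$, and $\lambda+j<\nu$.

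*Case (III).* We prove $V_{\omega\delta}\subset K_\delta$ by induction on $\delta$. Only the successor step needs an argument. Put $V=\bigcap_{n<\omega}V_{\omega\delta+n}$, which contains $V_{\omega(\delta+1)}$, and suppose that $V\not\subset K_{\delta+1}$. By separation and (S5), there are $\phi\in X^*$ and $s$ with

$$\max_{K_{\delta+1}}\phi<s<\max_V\phi\qquad\text{and}\qquad\operatorname{diam}(V\cap H)\le\varepsilon,\quad\text{where }H=\{\phi\ge s\}.$$

Cover $K_\delta\cap H$ as in $(*)$. By compactness, for large $n$ the set $V_{\omega\delta+n}\cap H$ meets only those members of the cover that meet $V\cap H$. Its diameter is therefore at most $3\varepsilon$. Now (6.4) gives $\phi\le s$ on $V$, a contradiction. ∎

## 7. Conclusion of the proofs

*Proof of Theorems A and B.* In Theorem A, (a)$\Rightarrow$(b) is Theorem 5.5, and (b)$\Rightarrow$(c) holds because $d_\infty\le d_1$.

For the remaining assertions, (S1) allows us to replace $X$ by the closed span of the image of $\mathcal S_\alpha$. After translation and scaling, the given map is a weak copy in Theorem A(c) and a full copy in Theorem B. Thus $V(\omega^\alpha)\ne\emptyset$. With $\gamma$ from Theorem 6.2, Lemma 2.1 gives $\omega^\alpha<\rho^\gamma$.

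If $\rho$ is finite, then $\rho<\mu$ and $\gamma<\nu$. This is always the situation when $\mu=\omega$. If $\rho$ is infinite, then $\rho^\gamma=\rho_0^{2\gamma}$ with $\rho_0<\mu$ and $2\gamma<\gamma+\omega$. So $2\gamma<\nu$ in Theorem A, and $2\gamma<\omega\nu$ in Theorem B. Finally, $\omega\nu=\nu$ when $\nu\ge\omega^\omega$. ∎

*Proof of Theorem C.* Sufficiency is Theorem 5.3. Suppose that $\operatorname{Sz}(X)\le\omega$, $\operatorname{Sz}(X^*)\le\omega\alpha$, and $\mathcal S_\alpha$ embeds into $X$. Apply Theorem B with $\mu=\omega$ and $\nu=\max(\omega,\operatorname{Sz}(X^*))$. It gives an integer $m\ge2$ and $\gamma<\omega\alpha$ with $\omega^\alpha\le m^\gamma<m^{\omega\alpha}=\omega^\alpha$, which is impossible. ∎

*Proof of Corollary 1.1.* For the stated values of $\mu$, we have $\rho^\gamma<\mu$ whenever $\rho,\gamma<\mu$, and $\omega\alpha=\mu$. Also $\mu=\omega$ or $\mu\ge\omega^\omega$. The equivalence follows from Theorems B and C.

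Any other $\mu$ equals $\omega^a$ with $2\le a<\omega^a$. Suppose the equivalence holds for this $\mu$ and some $\mathcal S_\alpha$. Then $\alpha\ge1$, since $\mathcal S_0$ embeds into $\ell_2$.

Lemma 5.4 with $\mathcal F=\mathcal S_a$ and $\mathcal G=\mathcal S_0$ gives a reflexive $X$ with $\operatorname{Sz}(X)\le\omega^{a+1}$ and $\operatorname{Sz}(X^*)\le\omega$. The unit vectors $x_D=e_{\max D}$ and (S3) show that $\operatorname{Sz}(X)>\mu$. So $\mathcal S_\alpha$ embeds into $X$, and Theorem A gives $\alpha\le(a+1)k$ for some integer $k$.

Choose $\xi$ with $\omega^\xi\le a<\omega^{\xi+1}$. Then $\alpha<\omega^{\xi+1}$. If $a$ is finite then $\xi=0$, and if $a$ is infinite then $\xi<a$. In both cases $1+\xi+1\le a$, so $\omega\alpha<\mu$. Since $\omega^\alpha=2^{\omega\alpha}$, Theorem A embeds $\mathcal S_\alpha$ into a separable reflexive space with both indices at most $\mu$. This contradicts the equivalence. ∎

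*Proof of Corollary 1.2.* Suppose both indices are at most $\omega$ and the $T_N$ embed uniformly. Passing to a separable subspace, we get $V(N)\ne\emptyset$ for all $N$, for full copies with a fixed $c$. This contradicts case (II) of Theorem 6.2, where $\rho^\gamma$ is finite. Conversely, if one index exceeds $\omega$, then $\mathcal S_1$ embeds, and it contains a rescaled isometric copy of each $T_N$.

A coarse Lipschitz embedding is bi-Lipschitz at large distances. Composing it with suitably dilated embeddings of the $T_N$ proves the last assertion. ∎

*Proof of Corollary 1.3.* Enumerate the edges $D$ of $\mathcal S_\alpha$ in order of nondecreasing maximum. Choose integers $n(D)$, strictly increasing along this enumeration, with $q_{n(D)}=\zeta(D)$. The map $A\mapsto\{n(D):D\in[A]\}$ is a $d_1$-isometry of $\mathcal S_\alpha$ into $\mathcal T$ that preserves unlinked pairs.

(a) A map on $\mathcal T$ satisfying (1.1) therefore gives weak copies of every $\mathcal S_\alpha$ in one separable subspace of $X$. By Theorem 6.2 and Lemma 2.1, that subspace is not reflexive.

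Conversely, let $X$ be nonreflexive. As in [MS], we use James's theorem [Ja]. It gives $x_n\in B_X$ and $f_k\in B_{X^*}$ with $f_k(x_n)=1/2$ for $k\le n$ and $f_k(x_n)=0$ for $k>n$. Put $\Phi(A)=\sum_{n\in A}q_nx_n$. Testing against the functionals $f_j-f_k$ gives $\|\Phi(A)-\Phi(B)\|\ge g(A,B)/4$. Hence (1.1) holds with $c=1/8$.

(b) If $X^{**}$ is nonseparable, then one of $E=X$ and $E=X^*$ is separable with nonseparable dual. The Szlenk derivations of the metrizable compact set $B_{E^*}$ stabilize at countable stages. So by (S1) there are $\varepsilon>0$ and a nonempty $L\subset B_{E^*}$ with $s_\varepsilon L=L$. Proposition 5.1, with all $L_t=L$, embeds $\mathcal T$ into $X$.

If $\mathcal T$ embeds, so does every $\mathcal S_\alpha$. If every $\mathcal S_\alpha$ embeds, Theorem B shows that the two indices cannot both be countable. Then $X^{**}$ is nonseparable by (S1). ∎

## 8. Final comments and open questions

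Corollary 1.3 describes what the two distances detect on a single countable tree. A lower estimate on unlinked pairs detects nonreflexivity, and a lower estimate on all pairs detects a nonseparable bidual. The characterization of reflexivity still uses two distances. We do not settle whether reflexivity has a family of bi-Lipschitz test spaces [MS, Problem 12.5(a),(b)].

By Theorem A, the bound in Theorem B is optimal when $\mu=\omega$ or $\nu\ge\omega^\omega$. We have not determined the remaining range.

**Problem 8.1.** Let $\mu>\omega$ and $\nu<\omega^\omega$. Is the bound $\gamma<\omega\nu$ in Theorem B optimal for nonreflexive spaces?
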